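\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\cn}[1]{\mathsf{#1}}
\newcommand{\nat}{\cn{nat}}
\newcommand{\False}{\cn{False}}
\newcommand{\Zero}{\cn{Zero}}
\newcommand{\zero}{\cn{zero}}
\newcommand{\Z}{\cn{O}}
\newcommand{\Su}{\cn{S}}
\newcommand{\SN}{\mathrm{SN}}
\newcommand{\HA}{\mathbf{H}}
\newcommand{\RC}{\mathrm{RC}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\nf}{{\downarrow}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}

\begin{document}

\title[The Logical Power of Rewriting]{The Logical Power of Complete Definitions by Rewriting in the Calculus of Constructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rewrite rules can be added to a proof assistant without loss of consistency, provided that they preserve typing, are confluent and terminating, and define their function symbols completely. It has remained open which new theorems such rules can give, and whether these theorems are true.

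We settle this question for the classical sentences of first- and second-order arithmetic in the calculus of constructions. A sentence is provable with rules that meet all the requirements if and only if it has no false $\Sigma_1$ consequence in higher-order arithmetic (second-order sentences are taken together with recursive comprehension). One rule outside structural recursion always suffices. Hence every true sentence of analysis can be proved without axioms, and so can some false ones. The provable $\Pi^1_1$ sentences become exactly the true ones when termination is required in the presence of oracles. For a large class of pure type systems we also give two one-rule definitions, each meeting all the requirements, whose union is inconsistent.
\end{abstract}

\maketitle

\section{Introduction}

Users of a proof assistant such as Coq treat definitions and axioms very differently. An axiom has to be believed. A definition is checked by the system, and one expects that theorems proved from definitions alone are true and can be combined with other such theorems. User-defined rewrite rules blur this distinction. They look like definitions, but an unchecked rule can do everything that an axiom does.

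Walukiewicz-Chrz\k{a}szcz and Chrz\k{a}szcz~\cite{WC08} identified checks that restore consistency. Suppose that rewriting preserves types, is confluent and terminates. Suppose also that every function symbol is \emph{completely} defined, so that it reduces whenever its inductive arguments are built from constructors. Then every normal inhabitant of an inductive type is built from constructors, and the empty type has no inhabitant. We call an environment that passes these checks \emph{safe}.

Their paper ends by asking how much the system is extended in this way. The answers obtained since concern cases in which little or nothing is gained. Rules added on top of a definition by pattern matching are often inductive consequences of it~\cite{WC10}. Provable equations can be made part of conversion in the presence of function extensionality and uniqueness of identity proofs~\cite{Hof95,Oury05,WST19}, and rules that are provable equations preserve consistency~\cite{CTW21}. Bocquet~\cite{Boc23} studies the same problem without uniqueness of identity proofs. These results do not say how much \emph{can} be gained, or whether what is gained is true.

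In this paper we determine the power of safe environments of the calculus of constructions over classical arithmetic and analysis. Canonicity imposes one restriction: a provable sentence must be $\Sigma_1$-sound, that is, it must not imply that some nonterminating computation halts. We show that there is no other restriction (Theorem~\ref{thm:main}). With every sentence $\varphi$ we associate a finite orthogonal system of complete definitions which proves $\varphi$. All its rules but one are abbreviations or structural recursions. The system terminates if and only if $\varphi$ is $\Sigma_1$-sound over higher-order arithmetic. For second-order sentences this equivalence assumes that $\varphi$ includes recursive comprehension, the usual weak base of analysis.

It follows that rewriting can replace any true axiom of second-order arithmetic, whatever its quantifier complexity or its strength. It also follows that a safe environment can prove a false sentence, and that two safe environments can contradict each other. We then show that termination in the presence of oracles rules out false $\Pi^1_1$ theorems and still allows all true ones (Theorem~\ref{thm:oracles}).

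The contradiction between safe environments is not peculiar to the calculus of constructions. In Theorem~\ref{thm:rosser} we obtain it for a large class of pure type systems, with any number of universes and with large eliminations. The normalization of the underlying system is used there only as a hypothesis, so strengthening that system does not remove the problem.

\section{Proving by Rewriting}\label{sec:example}

Let us first see how a rewrite rule can prove something new. Let $\False$ be the empty inductive type and write $\neg A$ for $A\to\False$. Let $\Zero$ be the inductive predicate on natural numbers whose only constructor is $\zero:\Zero\;\Z$. For a primitive recursive function $p$, the classical meaning of $\exists x\forall y\;p(x,y)\neq0$ is the type $\neg B$, where
\[ B\;=\;\forall x{:}\nat.\ \neg\,\forall y{:}\nat.\ \neg\,\Zero\,(p\;x\;y). \]
A symbol of type $\neg B$ with no rules would be an axiom, and the completeness check rejects it. A complete definition has to do something with its argument $H:B$. Consider the following one.
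\begin{verbatim}
  Symbol hold : False -> False
  Symbol next : B -> forall x y:nat, Zero (p x y) -> False
  Rules
    next H x y zero --> hold (H (S x) (next H (S x)))
\end{verbatim}
The term $\lambda H{:}B.\ H\;\Z\;(\cn{next}\;H\;\Z)$ has type $\neg B$. It claims that $0$ is a witness. If $H$ refutes the claim by producing some $y$ and the proof $\zero$, the rule moves on to the next candidate. The rule preserves typing and has no critical pairs. Both symbols are complete, since $\zero$ is the only constructor of $\Zero$ and $\False$ has none. So everything depends on termination.

If the search reaches a true witness, it stops. If the sentence is false, every candidate can be refuted and one expects a loop. But a loop needs a \emph{term} $H$ that computes all the refutations. When they grow faster than every function definable in the system, no such term exists, and the rule may terminate although its type is false.

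For sentences with more quantifiers two difficulties appear. Candidates may be functions, which cannot be enumerated. Moreover, a wrong candidate need not be refuted after finitely many steps, while strong normalization requires every attempt to end. We deal with both in Section~\ref{sec:construction}.

\section{Safe Environments and Arithmetic}

We use pure type systems with generative definitions as in~\cite{WC08}. An environment is a sequence of variable declarations, inductive definitions and definitions by rewriting. An inductive definition introduces inductive types and their constructors. A definition by rewriting introduces function symbols, and rules whose left-hand sides are headed by these symbols. The arity of a symbol is the number of leading products in its type. Eliminators are ordinary function symbols. Until Section~\ref{sec:pts} the pure type system is the calculus of constructions, with sorts $\star$ and $\square$.

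The relation $\lra$ consists of $\beta$-reduction and the rules, matched syntactically on pseudoterms. The conversion rule uses the equivalence $\approx$ that it generates, and $u\nf$ is the normal form of $u$. In~\cite{WC08} both relations are restricted to well-typed terms. For the environments that we construct the two versions agree, by subject reduction and confluence, and Section~\ref{sec:upper} is valid for both.

\begin{defi}[Safe environment]
An environment is \emph{well behaved} if all its extensions by variable declarations have subject reduction, uniqueness of types, confluence and strong normalization.

A well-typed term is \emph{canonical} if the normal form of its type is not an inductive type, or if it is a constructor applied to canonical terms. A function symbol $f$ of arity $n$ is \emph{complete} if, in every well-behaved extension of its environment, every well-typed term $f\;u_1\dots u_n$ with canonical normal arguments is a redex.

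An environment is \emph{closed} if it declares no variables and all its function symbols are complete. It is \emph{safe} if it is closed and well behaved.
\end{defi}

In~\cite{WC08} good behaviour is guaranteed by an acceptance condition, which is a parameter of the system. We want to know what any such condition could allow, so we take good behaviour itself as the condition. The following result is proved there by induction on the size of the term. The proof does not need the environment to be finite.

\begin{lem}[Canonicity~\cite{WC08}]\label{lem:canon}
In a safe environment every well-typed normal term is canonical. In particular, an inductive type without constructors has no inhabitant.
\end{lem}

All our environments extend the following environment $E_0$.
\begin{verbatim}
  Inductive False : * := .
  Inductive nat : * := O : nat | S : nat -> nat.
  Inductive Zero : nat -> * := zero : Zero O.
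  Symbol disc : forall n:nat, Zero (S n) -> False
  Symbol rec : forall P:nat->*, P O ->
      (forall n:nat, P n -> P (S n)) -> forall n:nat, P n
  Rules
    rec P a s O     --> a
    rec P a s (S n) --> s n (rec P a s n)
\end{verbatim}
The symbol $\cn{disc}$ is complete because it has no canonical arguments. We write $\bar n$ for the numeral $\Su^n\,\Z$. For $v$ of a closed type $X$ we abbreviate
\[ \cn{force}\;u\;v\;=\;\cn{rec}\;(\lambda n{:}\nat.X)\;v\;(\lambda n{:}\nat.\lambda r{:}X.\,r)\;u. \]

\begin{lem}\label{lem:force}
Suppose that reduction is confluent and that $u$ and $v$ have normal forms. If $u\nf$ is a numeral, then $(\cn{force}\;u\;v)\nf=v\nf$. Otherwise $(\cn{force}\;u\;v)\nf$ is headed by $\cn{rec}$.
\end{lem}
\begin{proof}
Write $u\nf=\Su^a\,u_0$ with $a$ maximal. Then $\cn{force}\;u\;v$ reduces to $\cn{force}\;u_0\;v\nf$. This reduces to $v\nf$ if $u_0=\Z$, and is normal otherwise.
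\end{proof}

Let us turn to the logic. \emph{Formulas of analysis} are built from equations by connectives and by quantifiers over numbers and over functions $\mathbb N\to\mathbb N$. Their terms are built from number variables by applying function variables and symbols for primitive recursive functions. A formula is \emph{arithmetical} if it has no function variables.

\begin{defi}[Higher-order arithmetic]
The theory $\HA$ is classical higher-order logic over the sorts of numbers and functions, with predicates of all finite orders and full comprehension for predicates. Its axioms are those of successor, the equations for the primitive recursive functions, induction for all formulas, and closure of the function sort under definitions by primitive recursion with function parameters.

A theory is \emph{$\Sigma_1$-sound} if all its theorems of the form $\exists n\;p(n)=0$, with $p$ primitive recursive, are true.
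\end{defi}

No axiom of $\HA$ turns a predicate into a function. Such axioms can be included in the sentence under consideration. We shall need only a weak one, \emph{recursive comprehension}:
\[ \RC:\qquad \forall g\,\bigl(\forall n\exists m\;g\langle n,m\rangle=0\ \to\ \exists f\,\forall n\;g\langle n,f(n)\rangle=0\bigr). \]
Extensionality of predicates may be used freely in $\HA$, since Gandy's relativization~\cite{Gandy56} eliminates it without changing formulas of analysis.

Formulas are read in $E_0$ through the negative translation $\varphi^N$. Numbers become $\nat$, functions become $\nat\to\nat$, and sorts of predicates become kinds. A term $t$ becomes $\hat t$, where number variables are unchanged and
\[ \widehat{f(s)}=\cn{force}\;\hat s\;(f\;\hat s),\qquad
\widehat{p(s_1,\dots,s_n)}=\cn{force}\;\hat s_1\,(\cdots(\cn{force}\;\hat s_n\;(p_0\;\hat s_1\dots\hat s_n))). \]
Here $p_0$ is the usual definition of $p$ by $\cn{rec}$. Equations are translated by Leibniz equality and all atomic formulas are doubly negated. Falsity becomes $\False$, implication and $\forall$ become products, and the other connectives are classical abbreviations. We say that an environment \emph{proves} $\varphi$ if $\varphi^N$ is inhabited in it.

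\begin{lem}\label{lem:neg}
The environment $E_0$ proves every theorem of $\HA$. Moreover, $(t\neq0)^N$ is equivalent in $E_0$ to $\neg\,\Zero\;\hat t$.
\end{lem}
\begin{proof}
This is the usual negative translation. Every translated formula follows from its double negation. Comprehension is given by abstraction, and induction and primitive recursion by $\cn{rec}$. By induction, $\cn{force}\;u\;v$ is provably equal to $v$. The successor axioms follow from the predecessor function and from $\zero$ and $\cn{disc}$. The second claim is proved by cases on $\hat t$, again using $\zero$ and $\cn{disc}$.
\end{proof}

\section{Completeness and $\Sigma_1$-Soundness}\label{sec:upper}

The upper bound follows from canonicity, because a true universal statement can be added to a safe environment as a complete symbol without rules.

\begin{lem}\label{lem:empty}
Let $E$ be a safe extension of $E_0$. Let $q:\nat\to\nat$ be a term of $E$ such that every $q\;\bar n$ reduces to a nonzero numeral. Then $\neg\,\forall n{:}\nat.\,\neg\,\Zero\,(q\;n)$ is not inhabited in $E$.
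\end{lem}
\begin{proof}
Add to $E$ a symbol $h:\forall n{:}\nat.\,\neg\,\Zero\,(q\;n)$ with no rules. For typing and reduction it acts as a variable, so the result is well behaved. Canonical arguments of $h$ would be a numeral $\bar n$ and $\zero$. Typing would then give $\Z\approx q\;\bar n$, contradicting confluence. Hence $h$ is complete and the extended environment is safe. An inhabitant of the given type, applied to $h$, would contradict Lemma~\ref{lem:canon}.
\end{proof}

\begin{thm}\label{thm:upper}
If a safe extension of $E_0$ proves $\varphi$, then $\HA+\varphi$ is $\Sigma_1$-sound.
\end{thm}
\begin{proof}
Suppose that $\HA+\varphi$ proves $\exists n\;p(n)=0$. By Lemma~\ref{lem:neg} the environment inhabits $\neg\,\forall n{:}\nat.\,\neg\,\Zero\;\widehat{p(n)}$. By Lemma~\ref{lem:empty} the function $p$ takes the value $0$.
\end{proof}

Note that the environment in this theorem is arbitrary. It may contain large eliminations, rules on types and rules that are not left-linear.

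\section{Constructing Safe Environments}\label{sec:construction}

In this section we prove the converse of Theorem~\ref{thm:upper}. Subsection~\ref{sec:rules} defines an environment $E_\varphi$ that proves $\varphi$. Subsections~\ref{sec:ideal} and~\ref{sec:red} show that it terminates when $\varphi$ is true. The idea, which goes back to Kreisel~\cite{Kre59}, is that a continuous opponent cannot tell a correct infinite witness from a good finite approximation of it. In Subsection~\ref{sec:formal} we weaken truth to $\Sigma_1$-soundness.

\subsection{The Rules}\label{sec:rules}

Fix a sentence of analysis $\varphi$. In $\HA$ it is equivalent to a sentence
\[ \exists x_1\forall y_1\dots\exists x_k\forall y_k\;\; t\neq0\qquad(k\geq1) \]
in which all variables range over functions. To see this, take a prenex form, replace each number variable by $f(0)$ for a new $f$, insert dummy quantifiers and express the matrix by a term. When $i$ is clear we write $\vec z$ for $x_1,y_1,\dots,x_i,y_i$. The formula that remains after the first $2i$ quantifiers is $\varphi_i(\vec z)$. We define types
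\[ A_k=\neg\,\Zero\;\hat t,\qquad B_i=\forall x_{i+1}.\,\neg\,\forall y_{i+1}.\,A_{i+1},\qquad A_i=\neg B_i\qquad(0\leq i<k). \]
By Lemma~\ref{lem:neg}, $A_0$ is equivalent to $\varphi^N$. We also put
\[ W=\forall b{:}\nat.\ \neg\,\Zero\;b. \]
A term $w$ of this absurd type serves as a way out of a failed attempt. The terms $w$ used below are such that $w\;b\;e$ does not reduce at the root until $b$ has reduced to $\Z$.

\begin{defi}[The environment $E_\varphi$]
The environment $E_\varphi$ extends $E_0$, first by
\begin{verbatim}
  Inductive list : * := nil : list | cons : nat -> list -> list.
  Symbol look : list -> nat -> nat
  Rules
    look nil n            --> O
    look (cons a l) O     --> a
    look (cons a l) (S n) --> look l n
  Symbol try : W -> nat -> (nat -> W -> False) -> nat -> W
  Rules
    try w O c j O e     --> w O e
    try w (S m) c j O e --> c j (try w m c (S j))
\end{verbatim}
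Let $\cn{dec}_0:\nat\to\cn{list}$ be a term, defined by $\cn{rec}$, which maps $\bar\jmath$ to the list of the exponents of the first $j$ primes in $j$. Write $\cn{dec}\;u$ for $\cn{force}\;u\;(\cn{dec}_0\;u)$. The environment continues with the symbols $\cn r_k,\cn c_{k-1},\cn r_{k-1},\dots,\cn r_1,\cn c_0,\cn{go}$, in this order, of types
\[ \cn r_i:\nat\to W\to\forall\vec z.\,A_i,\qquad
\cn c_i:\forall\vec z.\,B_i\to\nat\to W\to\False,\qquad
\cn{go}:B_0\to\nat\to W. \]
Their rules, for $i<k$, are
\begin{align*}
\cn r_k\;m\;w\;\vec z\;e&\lra w\;\hat t\;e\\
\cn r_i\;m\;w\;\vec z\;H&\lra \cn{try}\;w\;m\;(\cn c_i\;\vec z\;H)\;\Z\;\Z\;\zero\\
\cn c_i\;\vec z\;H\;j\;w&\lra H\;(\cn{look}\,(\cn{dec}\;j))\;\bigl(\cn r_{i+1}\;j\;w\;\vec z\;(\cn{look}\,(\cn{dec}\;j))\bigr)\\
\cn{go}\;H\;j\;\Z\;e&\lra \cn c_0\;H\;j\;(\cn{go}\;H\;(\Su\;j)).
\end{align*}
\end{defi}

The term $\cn c_i\;\vec z\;H\;j\;w$ is the $j$th attempt to refute $H$. It proposes the $j$th finite table as a witness and allows $j$ attempts at the next level. The symbol $\cn{try}$ makes at most $m$ attempts, each having the following one as its way out. The symbol $\cn{go}$ does the same without a bound. It is the only symbol whose recursion is not structural.

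\begin{lem}\label{lem:basic}
The environment $E_\varphi$ is closed and proves $\varphi$. Its extensions by variables have confluence, subject reduction and uniqueness of types.
\end{lem}
\begin{proof}
The term $\lambda H{:}B_0.\ \cn{go}\;H\;\Z\;\Z\;\zero$ has type $A_0$. If the last argument of $\cn{try}$ or $\cn{go}$ is canonical, it is $\zero$, and then a normal argument before it must be $\Z$. With this remark completeness of all symbols follows by inspection.

The rules and $\beta$ form an orthogonal system, so reduction is confluent on pseudoterms~\cite{KOR93}. Hence products are injective, which gives subject reduction for $\beta$ and uniqueness of types. In each rule the two sides have the same type. By inversion, a well-typed instance of a left-hand side is obtained by a well-typed substitution. So the rules preserve typing too.
\end{proof}

\subsection{Ideal Terms}\label{sec:ideal}

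For the termination proof we add untyped \emph{ideal constants}. There is a constant $\cn o_\alpha$ of arity $1$ for every function $\alpha:\mathbb N\to\mathbb N$. There are also $\cn R_i$ of arity $2i+1$ for $1\leq i\leq k$, $\cn{loop}$ of arity $4$ and $\cn{fail}$ of arity $2$. With $\alpha^+(n)=\alpha(n+1)$ and $i<k$, their rules are
\begin{align*}
\cn o_\alpha\;\Z&\lra\overline{\alpha(0)} &
\cn o_\alpha\;(\Su\;n)&\lra\cn o_{\alpha^+}\;n\\
\cn R_k\;\vec z\;e&\lra\cn{fail}\;\hat t\;e &
\cn{fail}\;\Z\;e&\lra\cn{fail}\;\Z\;e\\
\cn R_i\;\vec z\;H&\lra\cn{loop}\;(\cn c_i\;\vec z\;H)\;\Z\;\Z\;\zero &
\cn{loop}\;c\;j\;\Z\;e&\lra c\;j\;(\cn{loop}\;c\;(\Su\;j)).
\end{align*}
Thus $\cn R_i$ behaves as $\cn r_i$ with unlimited attempts and no way out. The system is still orthogonal, hence confluent, and it is finitely branching.

An \emph{ideal term} is a closed pseudoterm which may contain ideal constants. We write $\SN$ for the set of ideal terms whose reductions have bounded length. A \emph{partial application} is a function symbol or an ideal constant applied to fewer arguments than its arity.

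\begin{defi}[Approximation]\label{def:approx}
A \emph{guard} is an element of $\SN$ of the form $\cn{loop}\;c\;j$ or $\cn{go}\;H\;j$. We write $M\rhd_N M'$ if $M'$ is obtained from $M$ by replacing some disjoint occurrences of subterms in the following ways, where $u\in\SN$ and $w$ is a guard:
\begin{enumerate}
\item[(a)] a numeral $\bar n$ by $u$, if $u\nf=\bar n$;
\item[(b)] $\cn o_\alpha$ by $\cn{look}\;u$, if $u\nf$ is not headed by a constructor or has the form
\[ \cn{cons}\;\overline{\alpha(0)}\;(\cdots(\cn{cons}\;\overline{\alpha(N-1)}\;v)); \]
\item[(c)] $\cn R_i$ by $\cn r_i\;u\;w$, or $\cn{loop}$ by $\cn{try}\;w\;u$, if $u\nf$ is not a numeral smaller than $N$;
\item[(d)] $\cn{fail}$ by $w$.
\end{enumerate}
The inserted terms are called \emph{patches}.
\end{defi}

Nothing is assumed about the behaviour of a guard once it fires. The next lemma holds because the guards in patches never fire.

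\begin{lem}[Continuity]\label{lem:cont}
If the ideal term $M$ has no reduction of length $N$ and $M\rhd_N M'$, then $M'\in\SN$.
\end{lem}
\begin{proof}
By induction on $N$. The case $N=0$ is vacuous, so let $N\geq1$. A step inside a patch yields a patch of the same kind. Since patches are in $\SN$, only boundedly many such steps can occur in a row. It is therefore enough to match every other step $M'\lra M_1'$ by a step $M\lra M_1$ with $M_1\rhd_{N-1}M_1'$. Note that $\rhd_N$ is contained in $\rhd_{N-1}$.

Patches are closed and are not abstractions. A patch of kind (a) is not a partial application, since its normal form is a numeral. Suppose that an argument of the contracted redex matches one of the patterns $\Z$, $\Su\;n$, $\cn{nil}$, $\cn{cons}\;a\;l$. Then the corresponding subterm of $M$ matches the same pattern, with related arguments. Indeed, the only patches to be considered here are of kind (a), and for them the claim follows from confluence.

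Consequently, if the head of the redex lies outside the patches, the same rule, or $\beta$, applies in $M$ and the results are related. Otherwise the redex is a patch of kind (b), (c) or (d) applied to further arguments.

In case (b) the redex is $\cn{look}\;u\;n'$. As $N\geq1$, the term $u$ is not $\cn{nil}$. So $u=\cn{cons}\;a\;u'$ with $a\nf=\overline{\alpha(0)}$. If $n'=\Z$, the results are $\overline{\alpha(0)}$ and $a$, which are related by (a). If $n'$ is a successor, the results are related by replacing $\cn o_{\alpha^+}$ with $\cn{look}\;u'$, which (b) allows for $N-1$.

In case (c), the rule for $\cn r_k$ is matched by the rule for $\cn R_k$, and the results are related by (d). For $i<k$ the rule for $\cn r_i$ is matched by the rule for $\cn R_i$, and the results are related by (c). If the patch is $\cn{try}\;w\;u$, then $u\neq\Z$ because $N\geq1$. So $u=\Su\;u'$ and the step is matched by the rule for $\cn{loop}$. In the result $\cn{loop}$ is replaced by $\cn{try}\;w\;u'$, which (c) allows for $N-1$.

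In case (d) the redex is $w\;\Z\;e'$. Then $M$ contains $\cn{fail}\;\Z\;e$ and has an infinite reduction, contrary to the hypothesis.
\end{proof}

\subsection{Reducibility}\label{sec:red}

We use Girard's candidates~\cite{GLT89} with the interpretation of the calculus of constructions given by Geuvers~\cite{Geu95}, which ignores the dependency of types on objects.

An ideal term is \emph{neutral} unless it is an abstraction, is a partial application, or is headed by a constructor. A \emph{candidate} is a subset of $\SN$ that is closed under reduction and contains every neutral term all of whose one-step reducts it contains. Every candidate contains the normal neutral term $\star$. The set $\SN$ is a candidate, and candidates are closed under nonempty intersections and under
\[ X\Rightarrow Y=\{u\mid u\;v\in Y\text{ for all }v\in X\}. \]

Well-typed terms other than $\square$ are \emph{kinds} (of type $\square$), \emph{predicates} (whose type is a kind) or \emph{objects}. Let $\mathcal V(\star)$ be the set of candidates. Let $\mathcal V(\forall x{:}U.K)$ be the set of functions from $\mathcal V(U)$ to $\mathcal V(K)$ if $U$ is a kind, and $\mathcal V(K)$ otherwise. A valuation $\xi$ maps each predicate variable of kind $K$ into $\mathcal V(K)$. We put $\sem x_\xi=\xi(x)$, and we interpret $\star$, $\square$ and all inductive types by $\SN$. When $x$ and $Q$ are predicates we put
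\begin{gather*}
\sem{\lambda x{:}U.P}_\xi=\bigl(a\mapsto\sem P_{\xi[x:=a]}\bigr),\qquad
\sem{P\;Q}_\xi=\sem P_\xi(\sem Q_\xi),\\
\sem{\forall x{:}U.T}_\xi=\sem U_\xi\Rightarrow\bigcap_{a\in\mathcal V(U)}\sem T_{\xi[x:=a]}.
\end{gather*}
When $x$ and $u$ are objects we put $\sem{\lambda x{:}U.P}_\xi=\sem{P\;u}_\xi=\sem P_\xi$ and $\sem{\forall x{:}U.T}_\xi=\sem U_\xi\Rightarrow\sem T_\xi$. A function symbol is \emph{reducible} if it belongs to the interpretation of its type.

\begin{lem}\label{lem:sound}
Let $E$ be an initial part of $E_\varphi$ whose function symbols are reducible, and let $E;\Gamma\vdash M:T$. If $x\rho\in\sem U_\xi$ for all $x:U$ in $\Gamma$, then $M\rho\in\sem T_\xi$. In particular $M$ is strongly normalizing.
\end{lem}
\begin{proof}
By induction on the derivation, as in~\cite{Geu95}. The interpretation commutes with substitution, so it is invariant under $\beta$. It is invariant under rewriting because all rules rewrite objects. Together with Lemma~\ref{lem:basic} this handles conversion. The cases of sorts, variables, constructors, inductive types and applications are immediate, and function symbols are covered by the hypothesis.

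For a product, the induction hypothesis with $\star$ substituted for the bound variable shows that both components are strongly normalizing. For an abstraction, $(\lambda x{:}U\rho.\,b\rho)\;v$ is neutral, and one concludes by induction on the reduction bounds of $U\rho$, $b\rho$ and $v$. For the last claim, let $\rho$ map every variable to $\star$.
\end{proof}

We shall repeatedly use the following fact, proved by induction on the sum of the reduction bounds of the arguments.
\begin{itemize}
\item[$(*)$] Let $f$ be a function symbol or an ideal constant of arity $n$, let $X$ be a candidate and $u_1,\dots,u_n\in\SN$. Suppose that whenever $u_i\lra^*u_i'$ for all $i$ and $f\;u_1'\dots u_n'$ is a redex, its contractum is in $X$. Then $f\;u_1\dots u_n\in X$.
\end{itemize}
Write $F$ for $\sem{\nat\to\nat}=\SN\Rightarrow\SN$.

\begin{lem}\label{lem:struct}
All function symbols of $E_\varphi$ other than $\cn{go}$ are reducible, and $\cn o_\alpha\in F$ for every $\alpha$.
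\end{lem}
\begin{proof}
We treat the symbols in the order of their declaration, using $(*)$. The symbol $\cn{disc}$ has no rules. For $\cn{rec}$, $\cn{look}$, $\cn{try}$ and $\cn o_\alpha$ we argue by induction on the size of the normal form of one argument: respectively the number, the list, the bound $m$, and the only argument (for all $\alpha$ at once).

For example, let $w\in\sem W$ and $c\in\SN\Rightarrow\sem W\Rightarrow\SN$, and let the other arguments of $\cn{try}$ be in $\SN$. The first rule gives $w\;\Z\;e\in\SN$. In the second rule, $\cn{try}\;w\;m\;c\;(\Su\;j)\in\sem W$ by the induction hypothesis, so the contractum is in $\SN$.

The right-hand sides for $\cn r_i$ and $\cn c_i$ are well-typed terms over earlier symbols, so Lemma~\ref{lem:sound} applies to them.
\end{proof}

Each $u\in F$ determines a function $\val(u)$. We put $\val(u)(n)=m$ if $(u\;\bar n)\nf=\bar m$, and $\val(u)(n)=0$ if this normal form is not a numeral. Clearly $\val(\cn o_\alpha)=\alpha$. From now on $\vec z$ also denotes a sequence of elements of $F$, and $\hat t[\vec z]$ is the corresponding instance of $\hat t$. It is in $\SN$ by Lemma~\ref{lem:sound}.

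\begin{lem}\label{lem:value}
If $\hat t[\vec z]\nf=\bar m$, then the value of $t$ at $\val(\vec z)$ is $m$.
\end{lem}
\begin{proof}
By induction on the term. By Lemma~\ref{lem:force} the translations of its immediate subterms reduce to numerals, and by the induction hypothesis these are their values. The claim follows from the definition of $\val$ for a function variable, and from the definition of $p_0$ for a symbol $p$.
\end{proof}

\begin{lem}\label{lem:truth}
Let $0\leq i\leq k$ and $\vec z\in F^{2i}$, and suppose that $\varphi_i(\val(\vec z))$ is true. If $i\geq1$, then $\cn R_i\;\vec z\in\sem{A_i}$. If $i=0$, then $\cn{go}$ is reducible.
\end{lem}
\begin{proof}
By downward induction on $i$. Let $i=k$ and $e\in\SN$. By Lemma~\ref{lem:value} the term $\hat t[\vec z]$ does not reduce to $\Z$. By $(*)$ we get $\cn{fail}\;\hat t[\vec z]\;e\in\SN$, and then $\cn R_k\;\vec z\;e\in\SN$.

Let $i<k$ and $H\in\sem{B_i}$. Choose $\alpha$ such that $\varphi_{i+1}(\val(\vec z),\alpha,\beta)$ holds for all $\beta$. By the induction hypothesis, $\cn R_{i+1}\;\vec z\;\cn o_\alpha\;y\in\sem{A_{i+1}}$ for all $y\in F$. Hence
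\[ M=H\;\cn o_\alpha\;(\cn R_{i+1}\;\vec z\;\cn o_\alpha) \]
is in $\SN$. Choose $N$ such that $M$ has no reduction of length $N$.

Call $u\in\SN$ \emph{good} if $u\nf$ is not a numeral, or if it is a numeral $\bar\jmath$ such that $j\geq N$ and the exponents of the first $N$ primes in $j$ are $\alpha(0),\dots,\alpha(N-1)$. There are arbitrarily large such $j$. So for every $u\in\SN$ there is a least $d(u)$ such that $\Su^{d(u)}\,u$ is good.

Let $u$ be good and let $w$ be any guard. The term $\cn{dec}\;u$ is in $\SN$ by Lemma~\ref{lem:sound}. By Lemma~\ref{lem:force} it satisfies the condition in Definition~\ref{def:approx}(b), while $u$ satisfies the condition in (c). Therefore
\[ M\ \rhd_N\ H\;(\cn{look}\,(\cn{dec}\;u))\;\bigl(\cn r_{i+1}\;u\;w\;\vec z\;(\cn{look}\,(\cn{dec}\;u))\bigr). \]
By Lemma~\ref{lem:cont} the right-hand term is in $\SN$. By $(*)$ we obtain
\begin{equation}\label{eq:good}
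\cn c_i\;\vec z\;H\;u\;w\in\SN\qquad\text{for every good $u$ and every guard $w$.}
\end{equation}

Let $g=\cn{loop}\;(\cn c_i\;\vec z\;H)$ if $i\geq1$, and $g=\cn{go}\;H$ if $i=0$. We prove $g\;u\in\sem W$ for all $u\in\SN$, by induction on $d(u)$. Let $b,e\in\SN$. Every contractum that $(*)$ requires us to consider for $g\;u\;b\;e$ is a reduct of
\[ \cn c_i\;\vec z\;H\;u\;(g\;(\Su\;u)), \]
so it suffices to show that this term is in $\SN$. If $u$ is good, this follows from~\eqref{eq:good}, because $g\;(\Su\;u)$ is a guard. Otherwise $d(\Su\;u)<d(u)$, so $g\;(\Su\;u)\in\sem W$, and we use the reducibility of $\cn c_i$.

For $i=0$ this shows that $\cn{go}$ is reducible. For $i\geq1$ it gives $g\;\Z\;\Z\;\zero\in\SN$, and hence $\cn R_i\;\vec z\;H\in\SN$ by $(*)$.
\end{proof}

Lemmas~\ref{lem:sound}, \ref{lem:struct} and~\ref{lem:truth} show that $E_\varphi$ is strongly normalizing whenever $\varphi$ is true.

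\subsection{From Truth to $\Sigma_1$-Soundness}\label{sec:formal}

The statement that one given term is strongly normalizing is $\Sigma_1$: it says that for some $N$ there is no reduction of length $N$. As in Girard's representation theorem~\cite[Chapter~15]{GLT89}, the reducibility proof for one term can be carried out in higher-order arithmetic.

\begin{lem}\label{lem:formal}
Let $M$ be well typed in an extension of $E_\varphi$ by variables. Then $\HA+\RC+\varphi$ proves that $M$ is strongly normalizing.
\end{lem}
\begin{proof}
We go through the ingredients of the preceding proof.

An ideal term is coded by a number, for its syntax tree, and a function, which lists the finitely many $\alpha$ occurring in it. Reduction, $\SN$, normal forms and $\rhd_N$ are arithmetical in these codes. Confluence, proved by parallel reductions, and Lemmas~\ref{lem:force} and~\ref{lem:cont} need only induction on numbers. So does the fact that $\cn{dec}_0$ and the finitely many terms $p_0$ in $\hat t$ compute the intended functions.

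Sets of ideal terms are predicates on codes. For each fixed kind $K$, the set $\mathcal V(K)$ is a definable class in one sort of predicates. For each fixed $T$, the interpretation $\sem T_\xi$ is defined by comprehension from $\xi$.

Lemma~\ref{lem:sound} is needed only for the derivation of $M$ and for finitely many derivations that depend on $\varphi$. We perform the induction on these derivations outside $\HA$. Each typing rule, and each reduction step in a use of conversion, then contributes one proof in $\HA$. The inductions on $t$ in Lemma~\ref{lem:value} and on $i$ in Lemma~\ref{lem:truth} are performed outside $\HA$ as well. All other inductions, including the one in $(*)$, are on natural numbers.

It remains to check that the functions used exist. Shifts $\alpha^+$ and codes of compound terms are primitive recursive in given functions. The function $\alpha$ in Lemma~\ref{lem:truth} is a single witness supplied by $\varphi_i$, so no choice principle is involved. For $u\in F$, every $u\;\bar n$ has a reduction to normal form, and such a reduction is recognized primitive recursively from the code of $u$. Hence $\val(u)$ exists by $\RC$. Finally, $\varphi$ is the hypothesis of Lemma~\ref{lem:truth} for $i=0$.
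\end{proof}

\begin{thm}\label{thm:main}
Let $\varphi$ be a sentence of analysis. If $\HA+\RC+\varphi$ is $\Sigma_1$-sound, in particular if $\varphi$ is true, then $E_\varphi$ is safe and proves $\varphi$.

If $\varphi$ is arithmetical, or implies $\RC$ in $\HA$, then the following are equivalent:
\begin{enumerate}
\item some safe extension of $E_0$ proves $\varphi$;
\item $E_\varphi$ is safe;
\item $\HA+\varphi$ is $\Sigma_1$-sound.
\end{enumerate}
\end{thm}
\begin{proof}
If $\HA+\RC+\varphi$ is $\Sigma_1$-sound, then by Lemma~\ref{lem:formal} every well-typed term is strongly normalizing. Lemma~\ref{lem:basic} gives the rest of the first claim.

That lemma also shows that (2) implies (1), and (1) implies (3) by Theorem~\ref{thm:upper}. To derive (2) from (3) we must see that adding $\RC$ preserves $\Sigma_1$-soundness. This is trivial if $\varphi$ implies $\RC$. If $\varphi$ is arithmetical, reinterpret functions as total single-valued binary predicates. This interprets $\HA+\RC$ in $\HA$ and leaves arithmetical sentences unchanged.
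\end{proof}

\begin{exa}
Let $\pi$ be the $\Pi_2$ sentence saying that $\HA$ is $\Sigma_1$-sound. It is true, so $E_\pi$ is safe. But $\HA+\neg\pi$ is also $\Sigma_1$-sound. Indeed, if it proved a false $\Sigma_1$ sentence $\sigma$, then the consistent theory $\HA+\neg\sigma$ would prove $\pi$, and hence its own consistency. So $E_{\neg\pi}$ is safe too, and it proves a false $\Sigma_2$ sentence.
\end{exa}

\section{Soundness and Modularity}

\subsection{Termination with Oracles}

A definition can terminate with a false type because the calculus lacks the functions that would refute it. This suggests a stronger requirement. The \emph{oracle} for $\alpha$ is the infinite definition consisting of the symbols $\cn o_\alpha,\cn o_{\alpha^+},\dots$, of type $\nat\to\nat$, with their rules from Subsection~\ref{sec:ideal}. These symbols are complete. We call an environment \emph{robust} if it is safe and stays safe when finitely many arbitrary oracles are added.

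\begin{thm}\label{thm:oracles}
If $\varphi$ is a true sentence of analysis, then $E_\varphi$ is robust. A $\Pi^1_1$ sentence is proved by some robust extension of $E_0$ if and only if it is true.
\end{thm}
\begin{proof}
Oracles preserve orthogonality and typing, and they are reducible by Lemma~\ref{lem:struct}. So Lemmas~\ref{lem:basic} and~\ref{lem:sound} hold with oracles added, and the first claim follows from Lemma~\ref{lem:truth}.

Suppose that a robust $E$ proves a false $\Pi^1_1$ sentence $\varphi$. Skolemize $\neg\varphi$ and merge quantifiers by pairing. This gives a term $s(f,n)$ such that $\HA$ proves $\forall f\,(\forall n\;s(f,n)\neq0\to\neg\varphi)$, and a function $\alpha$ such that $s(\alpha,n)\neq0$ for all $n$. Add the oracle for $\alpha$ to $E$, and let $q=\lambda n{:}\nat.\ \hat s[\cn o_\alpha/f]$. By Lemma~\ref{lem:neg} the type $\neg\,\forall n{:}\nat.\,\neg\,\Zero\,(q\;n)$ is inhabited. This contradicts Lemma~\ref{lem:empty}.
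\end{proof}

The second claim does not extend to all of analysis.

\begin{exa}
Let $\varphi$ say that every function $\mathbb N\to\mathbb N$ is constructible. This is a $\Pi^1_3$ sentence, which holds in $L$ and fails in a Cohen extension. The first claim of Theorem~\ref{thm:oracles} is a theorem of ZFC. Strong normalization with all oracles is a $\Pi^1_1$ statement, so it is absolute between these models and the universe~\cite[Chapter~25]{Jech03}. Hence $E_\varphi$ and $E_{\neg\varphi}$ are both robust, although they prove contradictory sentences.
\end{exa}

\subsection{Other Pure Type Systems}\label{sec:pts}

We now return to the definition from Section~\ref{sec:example}. Consider a functional pure type system with a primitive recursive specification, a sort $\star$ and the product rule $(\star,\star,\star)$. Call a finite safe extension $E$ of $E_0$ \emph{regular} if:
\begin{enumerate}
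\item left-hand sides are linear and contain no binders or applied variables, and reduction is confluent on pseudoterms;
\item the rules preserve typing in every confluent extension of $E$;
\item Lemma~\ref{lem:neg} holds in $E$ for Peano arithmetic.
\end{enumerate}
The first two conditions hold for the usual left-linear rules of eliminators, small or large. In a predicative system, one obtains the third by using an inductive equality in place of Leibniz equality.

Call a sentence $\exists x\forall y\;p(x,y)\neq0$ \emph{monotone} if every number larger than a witness $x$ is also a witness. Let $D_p$ be the definition of $\cn{hold}$ and $\cn{next}$ from Section~\ref{sec:example}, where $p\;x\;y$ now stands for $\widehat{p(x,y)}$.

\begin{lem}\label{lem:bounded}
Let $E$ be regular and let $\psi=\exists x\forall y\;p(x,y)\neq0$ be monotone. Then $E;D_p$ is closed, proves $\psi$, and has confluence, subject reduction and uniqueness of types. If $\psi$ is true, then $E;D_p$ is safe.
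\end{lem}
\begin{proof}
Completeness and the proof of $\psi$ were given in Section~\ref{sec:example}. The new rule is left-linear and overlaps neither with itself, nor with $\beta$, nor with the old rules. So the union is confluent~\cite{OR94}. Subject reduction follows from condition (2) and from inversion for the new rule. Uniqueness of types follows from functionality.

Let $x_0$ be a witness of $\psi$. We simulate $E;D_p$ in $E$ extended by a variable $\cn{bot}:\False$. Omitting type annotations, put
\begin{gather*}
K=\lambda z.\,\cn{bot},\qquad G_0=\lambda H\,x\,y\,e.\,\cn{bot},\\
G_{n+1}=\lambda H\,x\,y\,e.\ K\,\bigl(H\;(\Su\;x)\;(G_n\;H\;(\Su\;x))\bigr).
\end{gather*}
The term $K$ has the type of $\cn{hold}$, and every $G_n$ has the type of $\cn{next}$.

The \emph{level} of an occurrence of $\cn{next}$ is the number of leading symbols $\Su$ in its second argument, or $0$ if it has no second argument. An \emph{unfolding} of $M$ is obtained by replacing $\cn{hold}$ with $K$, and each occurrence of $\cn{next}$ of level $a$ with some $G_n$ such that $n+a\geq x_0$.

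A well-typed term $M$ has a well-typed unfolding: use $G_{x_0}$ everywhere. This substitution preserves typing derivations, because both sides of the new rule become convertible to $\cn{bot}$.

Let $M'$ be a well-typed unfolding of $M$ and let $M\lra M_1$. We claim that $M'$ reduces in at least one step to an unfolding of $M_1$. For $\beta$ or an old rule, contract the corresponding redex of $M'$, which exists by left-linearity. By condition (1) such a step does not separate an occurrence of $\cn{next}$ from its arguments, and it cannot decrease its level.

For the new rule, the corresponding subterm of $M'$ is $G_n\;H'\;x'\;y'\;\zero$. It is well typed, so $p\;x'\;y'\approx\Z$. By Lemma~\ref{lem:force}, $x'$ and $y'$ reduce to numerals at which $p$ vanishes. By monotonicity the value of $x'$ is less than $x_0$. Hence the level $a$ is less than $x_0$, and $n\geq1$. The subterm therefore reduces to
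\[ K\,\bigl(H'\;(\Su\;x')\;(G_{n-1}\;H'\;(\Su\;x'))\bigr). \]
The new occurrence of $\cn{next}$ has level $a+1$, so we again have an unfolding. This proves the claim.

The resulting unfolding is well typed by subject reduction in $E$. So an infinite reduction of $M$ would give an infinite reduction of a well-typed term over $E$.
\end{proof}

We can now choose sentences that speak about the termination of their own definitions, in the manner of Rosser~\cite{Ros36}.

\begin{thm}\label{thm:rosser}
For every regular environment $E$ there are definitions $D_1$ and $D_2$, with disjoint symbols and one rule each, such that:
\begin{enumerate}
\item $E;D_1$ and $E;D_2$ are safe;
\item each of them proves a false $\Sigma_2$ sentence;
\item $\False$ is inhabited in the closed environment $E;D_1;D_2$.
\end{enumerate}
\end{thm}
\begin{proof}
A $\Sigma_2$ sentence $\chi=\exists x\forall y\;q(x,y)\neq0$ is equivalent in Peano arithmetic to the monotone sentence $\exists x\forall y\;p(x,y)\neq0$, where $p(x,y)=0$ if and only if $\forall x'{\leq}x\,\exists y'{\leq}y\;q(x',y')=0$. Write $D_\chi$ for the corresponding $D_p$. It is computed primitive recursively from $\chi$.

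Let $\mathrm{bad}(\chi,x)$ be the following $\Pi_1$ formula: for every $y$, some term has a reduction of length $y$ and is typed, in an extension of $E;D_\chi$ by variables, by a derivation with code at most $x$. Reduction is finitely branching, so strong normalization of $E;D_\chi$ fails if and only if $\mathrm{bad}(\chi,x)$ holds for some $x$.

By the simultaneous diagonal lemma there are $\Sigma_2$ sentences $\chi_1,\chi_2$ such that Peano arithmetic proves
\begin{align*}
\chi_1&\leftrightarrow\exists x\,\bigl(\mathrm{bad}(\chi_1,x)\wedge\forall x'{<}x\;\neg\mathrm{bad}(\chi_2,x')\bigr),\\
\chi_2&\leftrightarrow\exists x\,\bigl(\mathrm{bad}(\chi_2,x)\wedge\forall x'{\leq}x\;\neg\mathrm{bad}(\chi_1,x')\bigr).
\end{align*}
The right-hand sides are $\Sigma_2$ by collection. Let $D_i$ be $D_{\chi_i}$, with the symbols renamed apart.

Suppose that $\mathrm{bad}(\chi_i,x)$ holds for some $i$ and $x$. Take the least such $x$, and for it the least $i$. Then $\chi_i$ is true, so $E;D_i$ is safe by Lemma~\ref{lem:bounded}. This contradicts $\mathrm{bad}(\chi_i,x)$. Hence both environments are strongly normalizing, and so they are safe. It also follows that both sentences are false.

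By Lemma~\ref{lem:bounded}, $E;D_i$ proves $\chi_i$. Comparing the two witnesses shows, in Peano arithmetic, that $\chi_1$ and $\chi_2$ cannot both hold. So $E;D_1;D_2$ proves $\False$.
\end{proof}

\section{Conclusions and Related Work}

We have shown that the checks of~\cite{WC08} guarantee $\Sigma_1$-soundness and, for classical sentences of arithmetic and of analysis with recursive comprehension, nothing more. Complete definitions by rewriting can prove every true sentence of analysis, but also false ones, and consistency is lost when separately checked definitions are combined. This does not conflict with the consistency theorem of~\cite{WC08}, where one acceptance condition is fixed for the whole development. It shows that there is no most liberal such condition, and that a user-supplied termination proof for one library is not enough. Syntactic criteria such as the General Schema~\cite{Bla05} reject our recursive rules. For more liberal criteria, Theorem~\ref{thm:oracles} identifies a property that makes the arithmetical theorems true.

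The closest earlier result that we know is Kreisel's~\cite{Kre59}. He used the density theorem for continuous functionals to show that a true sentence of analysis has a recursive witness for its functional interpretation. Our enumeration of finite tables comes from that argument. In our setting, however, the witness must be a finite system of well-typed rules, and it must terminate under every strategy and in every context, including inconsistent ones. The nested bounded attempts of Subsection~\ref{sec:rules} serve this purpose. Searches with backtracking also realize true arithmetical sentences in classical realizability~\cite{Kri09,GM17}.

Proving normalization by adding infinite objects and appealing to continuity goes back to Tait's work on bar recursion~\cite{Tait71}. Berger~\cite{Ber05} and Coquand and Spiwack~\cite{CS07} developed it into a general method based on domain theory. Lemma~\ref{lem:cont} is a syntactic form of this idea, chosen so that it can be formalized without a choice principle. The link between $\Sigma_1$-soundness and the termination of recursions along an ordering is familiar in proof theory~\cite{FS95}.

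Coquand, Danielsson, Escard\'o, Norell and Xu~\cite{CDENX} observed that consistent negative axioms preserve canonicity for natural numbers. Lemma~\ref{lem:empty} rests on a similar observation. In general, though, such axioms are not complete symbols. A consistent sentence that is not $\Sigma_1$-sound may be postulated in their sense, while by Theorem~\ref{thm:upper} no safe environment proves it.

Termination is not modular for first-order rewriting~\cite{Toy87}, but termination together with confluence is modular for constructor systems~\cite{MT93}. Several modularity results are known to fail in higher-order rewriting~\cite{AOS10}. In Theorem~\ref{thm:rosser} the two definitions are typed, orthogonal and complete, and their union loses consistency as well as termination.

Our exact criterion concerns the calculus of constructions and the negative translation of sentences that quantify over numbers and functions. For other pure type systems we have proved only Theorem~\ref{thm:rosser}. An exact criterion for them by our method would need a reducibility proof that can be formalized, term by term, in the system itself. We also leave open the sentences that quantify over predicates, and those that use constructive existence.

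\end{document}
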